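\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\zz{{\mathbb{Z}}}
\def\qq{{\mathbb{Q}}}
\def\rr{{\mathbb{R}}}
\def\cc{{\mathbb{C}}}
\def\mm{{\mathfrak{m}}}
\def\fin{{\hfill \square}}

\begin{document}

\title[Cup products and 11/8]{Quadruple cup products and the 11/8 inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a closed oriented four-manifold whose quadruple cup product on $H^1$, viewed as an alternating form, has nonzero $\ell$-th power. We prove that $b_2^{\pm}(X) \geq 3\ell$, and that $b_2^+(X) \geq |\sigma(X)|/8 + 3\ell$ if $X$ is smooth and spin. The coefficient $3$ is optimal. It is the one suggested by the 11/8 conjecture, and it replaces the coefficient $2$ obtained by Furuta and Kametani from the monopole map. We also describe the manifolds with $b_2^+ = 3\ell$. The coefficient of the signature is not improved.
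\end{abstract}

\maketitle

\section{Introduction}

The invariant of Bauer and Furuta \cite{BF} is a stable map whose source is the Thom spectrum of the Dirac index bundle over the Picard torus of a four-manifold $X$. Manolescu \cite{M} computed its behavior when $X$ is cut along a rational homology sphere. The central open problem for this circle of ideas is Matsumoto's 11/8 conjecture \cite{Mat}. For a closed, smooth, spin four-manifold of signature $-16k \leq 0$, it predicts that $b_2^+(X) \geq 3k$.

For $k>0$, Furuta \cite{F} proved $b_2^+(X) \geq 2k+1$. Hopkins, Lin, Shi and Xu \cite{HLSX} showed that the existence of a Pin(2)-equivariant monopole map cannot give more than $2k+4$. Liu and Qin \cite{LQ} recently gained one unit for $k \equiv 4 \pmod 8$, using the simple type theorem of He, Li and Wang \cite{HLW}. In all of these results the coefficient of $k$ is $2$.

Rationally, the index bundle of a spin manifold is described by two quantities. One is its rank $2k$. The other is its second Chern class, which up to sign is the alternating form
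$$ \Omega_X(a,b,c,d) = \langle a \cup b \cup c \cup d, [X] \rangle $$
on $H^1(X)$. Let $\ell(X)$ be the largest integer such that the exterior power $\Omega_X^{\ell}$ is nonzero. The four-torus has $\ell = 1$ and $b_2^+ = 3$, just as the K3 surface has $k=1$ and $b_2^+=3$.

The monopole map treats $k$ and $\ell$ alike. For indefinite spin $X$, Furuta and Kametani \cite{FK} proved
$$ b_2^+(X) \geq 2k + c(X) + \varepsilon(X), \qquad 1 \leq \varepsilon(X) \leq 3, $$
where $c(X)$ is defined from $\Omega_X$ by means of $KO$-theory. The cup product of a connected sum of $\ell$ tori contributes $2\ell$; see also \cite{Fk}. So the gap between $2$ and $3$ appears in both variables. In this article we close it in the variable $\ell$.

\begin{theorem}
\label{top}
Every closed, connected, oriented topological four-manifold satisfies
$$ b_2^+(X) \geq 3\ell(X), \qquad b_2^-(X) \geq 3\ell(X). $$
\end{theorem}

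For smooth spin manifolds this contribution adds to that of the signature. Let $\gamma$ be the infimum of $b_2^+/k$ over all closed, connected, smooth spin four-manifolds with $k>0$. Furuta's theorem and the K3 surface give $2 \leq \gamma \leq 3$, and the 11/8 conjecture is the statement $\gamma = 3$.

\begin{theorem}
\label{spin}
Let $X$ be a closed, connected, smooth spin four-manifold of signature $-16k \leq 0$. Then
$$ b_2^+(X) \ \geq \ \gamma k + 3\ell(X) \ \geq \ 2k + 3\ell(X). $$
In the first inequality neither coefficient can be increased, even at the cost of an additive constant.
\end{theorem}

No parity condition on $\Omega_X^{\ell}$ is needed. Theorem~\ref{spin} shows that the 11/8 conjecture is equivalent to the apparently stronger inequality $b_2^+ \geq 3(k+\ell)$. It gives no new information about $\gamma$, so it falls short of the conjecture itself. It also has no additive term, and it does not contain the result of \cite{FK}, which can be stronger for small $\ell$ and also sees 2-primary information.

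We can describe the case of equality in Theorem~\ref{top}. For $\ell=0$, part (b) below is Donaldson's theorem \cite{D}.

\begin{theorem}
\label{rigid}
Let $X$ be a closed, connected, oriented four-manifold with $b_2^+(X) = 3\ell$, where $\ell = \ell(X) \geq 1$.

(a) Over $\cc$, the form $\Omega_X$ is isomorphic to that of a connected sum of $\ell$ four-tori and $b_1(X) - 4\ell$ copies of $S^1 \times S^3$.

(b) There are primitive classes $x \in H^1(X;\zz)$ for which $x \cup H^1(X;\zz)$ has rank $3\ell$. For any such $x$, let $I$ be the saturation of this subgroup in $H^2(X;\zz)/\mathrm{torsion}$. If $X$ is smooth, then the negative definite unimodular lattice $I^{\perp}/I$ is diagonalizable over $\zz$.
\end{theorem}

The idea is to cut $X$ along a nonseparating hypersurface. Cutting along a rational homology sphere preserves $b_2^+$. Cutting along a hypersurface dual to $x \in H^1(X;\zz)$ lowers it by at least the rank of multiplication by $x$, and this loss is repeated in every sheet of a cyclic cover. The new point is that for generic $x$ the rank is at least $3\ell$ (Proposition~\ref{rank}), together with the analysis of equality (Proposition~\ref{split}).

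The other ingredients have been used before. Applying gauge-theoretic inequalities to finite covers is the method of \cite{Bo} and \cite{FHMT}. The estimate on the Alexander module in Lemma~\ref{covers} is a standard fact from Novikov theory \cite{Fa}. Differentiating the kernel of a map of maximal rank goes back at least to \cite{Fl}, and the algebra $Z$ in Section~\ref{sec:rigid} is the alternating version of Harrison's center of a form \cite{H}.

\section{The setup}

\subsection{Ranks.}
Let $V$ be a finite dimensional complex vector space and $\Omega \in \Lambda^4 V^*$. For $a, b \in V$ we write
$$ a * b = \Omega(a,b,\cdot,\cdot) \in \Lambda^2 V^*. $$
Let $r(\Omega)$ be the maximum, over $x \in V$, of the rank of the map $u \mapsto x * u$. We call $x$ {\bf regular} if it attains this maximum. Let $\ell(\Omega)$ be the largest $\ell$ with $\Omega^{\ell} \neq 0$.

For a closed, connected, oriented four-manifold $X$ and $x \in H^1(X;\cc)$, let $r(x)$ be the dimension of $x \cup H^1(X;\cc)$. Let $r(X)$ be the maximum of $r(x)$. Since $x \cup u = 0$ implies $x * u = 0$, we have
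\begin{equation}
\label{compare}
r(X) \geq r(\Omega_X).
\end{equation}
The maximum $r(X)$ is attained on a nonempty Zariski open set which is invariant under scaling. So if $b_1(X)>0$, it is attained at a primitive integral class.

\subsection{Results from gauge theory.}
Apart from Furuta's inequality, which enters only through the bound $\gamma \geq 2$, we use the following two theorems. They are needed only for Theorem~\ref{rigid}(b).

\begin{proposition}[Behrens and Golla \cite{BG}]
\label{bg}
Let $Y$ be a closed, connected, oriented 3-manifold with a torsion $spin^c$ structure $\mathfrak{t}$. There is a constant $C(Y,\mathfrak{t})$ with the following property. If $(Z,\mathfrak{s})$ is a compact, connected, smooth $spin^c$ four-manifold with boundary $(Y,\mathfrak{t})$ and $b_2^+(Z)=0$, then
$$ c_1(\mathfrak{s})^2 + b_2^-(Z) \leq C(Y,\mathfrak{t}). $$
\end{proposition}

\begin{proposition}[Elkies \cite{E}]
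\label{elkies}
Let $L$ be a negative definite unimodular lattice of rank $n$. If $\xi^2 + n \leq 0$ for every characteristic vector $\xi$, then $L$ is diagonalizable.
\end{proposition}

\section{The kernel of a regular class}
\label{sec:kernel}

Fix $V$, $\Omega$ and a regular $x$, and set
$$ K = \{ y \in V : x * y = 0 \}. $$

\begin{lemma}
\label{tangent}
For every $y \in K$ and $u \in V$ there are $y', y'' \in V$ such that
\begin{equation}
\label{orders}
y * u = x * y', \qquad y' * u = x * y''.
\end{equation}
\end{lemma}

\noindent {\bf Proof.} The rank of multiplication by $x+su$ is lower semicontinuous in $s \in \cc$ and is maximal at $s=0$. It is therefore constant near $0$, and the kernels form a holomorphic vector bundle there. Choose a holomorphic section $y(s) = y + sy' + s^2y'' + \cdots$ through $y$. The coefficients of $s$ and $s^2$ in $(x+su) * y(s) = 0$ give (\ref{orders}), because $*$ is antisymmetric. $\fin$

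\begin{lemma}
\label{abelian}
If $y, z \in K$, then $y * z = 0$.
\end{lemma}

\noindent {\bf Proof.} Let $u, v \in V$, and take $y'$ as in (\ref{orders}). Then
$$ \Omega(y,u,z,v) = \Omega(x,y',z,v) = -(x*z)(y',v) = 0. \eqno{\square} $$

\begin{proposition}
\label{rank}
For every alternating 4-form, $r(\Omega) \geq 3\ell(\Omega)$.
\end{proposition}

\noindent {\bf Proof.} Choose a complement $U$ to $K$, so that $\dim U = r(\Omega)$ and $V^* = K^* \oplus U^*$. By Lemma~\ref{abelian}, $\Omega$ vanishes whenever two of its arguments lie in $K$. Hence
\begin{equation}
\label{decomp}
\Omega = \Omega_1 + \Omega_0, \qquad \Omega_1 \in K^* \otimes \Lambda^3 U^*, \quad \Omega_0 \in \Lambda^4 U^*.
\end{equation}
Every term of $\Omega^{\ell}$ has degree at least $3\ell$ in $U^*$. If $\Omega^{\ell} \neq 0$, it follows that $\dim U \geq 3\ell$. $\fin$

\medskip
\noindent {\bf Proof of Theorem~\ref{top}.} Choose a real class $x$ with $r(x) = r(X)$. Since $x \cup x = 0$, the intersection form vanishes on $x \cup H^1(X;\rr)$. An isotropic subspace of $H^2(X;\rr)$ has dimension at most $\min(b_2^+, b_2^-)$. By (\ref{compare}) and Proposition~\ref{rank},
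\begin{equation}
\label{chain}
\min(b_2^+, b_2^-) \ \geq \ r(X) \ \geq \ r(\Omega_X) \ \geq \ 3\ell(X).
\end{equation}
$\fin$

\section{Cyclic covers}

Let $X$ be smooth and let $x \in H^1(X;\zz)$ be primitive. Denote by $X_N$ the connected $N$-fold cyclic cover determined by $x$, and by $X_{\infty}$ the infinite cyclic cover.

\begin{lemma}
\label{covers}
There is a constant $\tau$ such that, for all $N \geq 1$,
$$ b_2^+(X_N) \leq N \bigl( b_2^+(X) - r(x) \bigr) + \tau. $$
\end{lemma}

\noindent {\bf Proof.} The group $A = H_1(X_{\infty};\qq)$ is a finitely generated module over $\qq[t,t^{-1}]$. Let $\rho$ be its rank, and let $\tau$ be the dimension over $\qq$ of its torsion submodule. We first show that
\begin{equation}
\label{novikov}
\rho \leq b_1(X) - r(x) - 1.
\end{equation}

Let $R$ be the localization of $\qq[t,t^{-1}]$ at the prime $s = t-1$. Let $C^*$ be the cellular cochain complex of $X$ with local coefficients in $R$, where a loop $g$ acts by $t^{x(g)}$. Then $H^1(C^*)$ has rank $\rho$, and $C^*/sC^*$ computes $H^*(X;\qq)$. Let $\beta$ be the Bockstein homomorphism of the coefficient sequence
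$$ 0 \to \qq \to R/s^2 \to \qq \to 0. $$
A loop $g$ acts on $R/s^2$ by $1 + x(g)s$, so the extension class is $x$. Thus, up to sign, $\beta$ is cup product with $x$. Its cohomology in degree one has dimension $b_1(X) - r(x) - 1$.

Since $R$ is a discrete valuation ring, $C^*$ is a direct sum of one-term complexes $R$ and two-term complexes $s^m: R \to R$. There are exactly $\rho$ one-term summands in degree one, and each contributes one dimension to the cohomology of $\beta$. This proves (\ref{novikov}).

The Wang sequence of the cover $X_{\infty} \to X_N$ gives
$$ b_1(X_N) = 1 + \dim_{\qq} A/(t^N-1)A \ \leq \ 1 + N\rho + \tau. $$
The quantity $1 - b_1 + b_2^+ = (\chi + \sigma)/2$ is multiplicative under finite covers. Therefore
$$ b_2^+(X_N) = N\bigl(1 - b_1(X) + b_2^+(X)\bigr) - 1 + b_1(X_N), $$
and the lemma follows from (\ref{novikov}). $\fin$

\medskip
\noindent {\bf Proof of Theorem~\ref{spin}.} If $k=0$ the inequality is Theorem~\ref{top}. If $b_1(X)=0$ it is the definition of $\gamma$. Otherwise, choose a primitive $x$ with $r(x) = r(X)$. The cover $X_N$ is smooth and spin, with signature $-16Nk$. Hence
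$$ \gamma N k \ \leq \ b_2^+(X_N) \ \leq \ N\bigl(b_2^+(X) - r(X)\bigr) + \tau. $$
Dividing by $N$ and letting $N \to \infty$, we obtain
\begin{equation}
\label{general}
b_2^+(X) \geq \gamma k + r(X).
\end{equation}
By (\ref{chain}), $r(X) \geq 3\ell(X)$.

The connected sum of $m$ four-tori has $k=0$, $\ell = m$ and $b_2^+ = 3m$, so the coefficient $3$ is optimal. If $\gamma' > \gamma$, there is a smooth spin manifold with $b_2^+ < \gamma' k$. Connected sums of copies of it make $\gamma' k - b_2^+$ arbitrarily large, so the coefficient $\gamma$ is optimal too. $\fin$

\section{Proof of Theorem~\ref{rigid}}
\label{sec:rigid}

If $b_2^+(X) = 3\ell$, then (\ref{chain}) gives $r(X) = r(\Omega_X) = 3\ell$. This provides the classes $x$ in part (b), and reduces part (a) to a statement about forms.

\subsection{Splitting the form.}

\begin{proposition}
\label{split}
Suppose that $r(\Omega) = 3\ell$, where $\ell = \ell(\Omega) \geq 1$. Then there are linearly independent $\theta_1, \dots, \theta_{4\ell} \in V^*$ such that
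$$ \Omega = \sum_{j=1}^{\ell} \theta_{4j-3} \wedge \theta_{4j-2} \wedge \theta_{4j-1} \wedge \theta_{4j}. $$
\end{proposition}

\noindent {\bf Proof.} We keep the notation $x, K, U$ of Section~\ref{sec:kernel}. For $y \in K$ let $\varphi_y = \Omega(y,\cdot,\cdot,\cdot)$. By Lemma~\ref{abelian} this is a 3-form on $V/K \cong U$. The form $\varphi = \varphi_x$ is nondegenerate, in the sense that $\varphi(u,\cdot,\cdot) = x*u$ is nonzero for every nonzero $u \in U$.

Since $\dim U = 3\ell$, the decomposition (\ref{decomp}) gives $\Omega^{\ell} = \Omega_1^{\ell}$. So there are $y_1, \dots, y_{\ell} \in K$ such that
$$ \Phi = \varphi_{y_1} \wedge \dots \wedge \varphi_{y_{\ell}} $$
is a volume form on $U$.

\smallskip
{\em Step 1: a commutative algebra.} Let $Z$ be the set of $D \in \mathrm{End}(U)$ satisfying
$$ \varphi(Du,v,w) = \varphi(u,Dv,w) = \varphi(u,v,Dw) $$
for all $u,v,w$. For $D, D' \in Z$ we have
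\begin{align*}
\varphi(DD'u,v,w) &= \varphi(D'u,Dv,w) = \varphi(u,Dv,D'w) \\
&= \varphi(Du,v,D'w) = \varphi(D'Du,v,w).
\end{align*}
By nondegeneracy $DD' = D'D$. It follows that $DD' \in Z$, so $Z$ is a commutative algebra.

By the first equation in (\ref{orders}) and nondegeneracy, each $y \in K$ determines a unique linear map $D_y$ with
$$ \varphi(D_y u, v, w) = \varphi_y(u,v,w). $$
The right hand side is alternating, so $D_y \in Z$. The map $y \mapsto D_y$ is linear.

\smallskip
{\em Step 2: $Z$ has no nilpotents.} Write $Z$ as a product of local algebras, and suppose that one of them has maximal ideal $\mm \neq 0$. Let $\chi: Z \to \cc$ be the corresponding character. Choose a nonzero $z \in \mm$ with $z\mm = 0$. Then $z^2=0$, and $Dz = \chi(D)z$ for all $D \in Z$.

The form $\varphi(zu,v,w)$ is alternating and nonzero, and it descends to $U/\ker z$. Hence $E = zU$ has dimension at least three. For $e, e' \in E$ and $y \in K$,
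$$ \varphi_y(e,\cdot,\cdot) = \chi(D_y)\, \varphi(e,\cdot,\cdot), \qquad \varphi(e,e',\cdot) = 0. $$
An invertible linear change of the $y_i$ multiplies $\Phi$ by a nonzero scalar, so we may assume that $\chi(D_{y_i}) = 0$ for $i \geq 2$. Contraction with $e$ or with $e'$ then kills each $\varphi_{y_i}$ with $i \geq 2$, and contraction with both kills $\varphi_{y_1}$. So contraction with both kills $\Phi$. For linearly independent $e, e'$ this is impossible, because $\Phi$ is a volume form.

\smallskip
{\em Step 3: the term $\Omega_1$.} By Step 2, $Z \cong \cc^d$. Let $P_1, \dots, P_d$ be its minimal idempotents and put $U_j = P_jU$. Then $\varphi(U_i,U_j,\cdot) = 0$ for $i \neq j$. So $\varphi = \psi_1 + \dots + \psi_d$, where $\psi_j$ is a nondegenerate 3-form on $U_j$. In particular $\dim U_j \geq 3$, and therefore $d \leq \ell$.

The forms $\varphi_{y_1}, \dots, \varphi_{y_{\ell}}$ are linearly independent, because they have odd degree and nonzero product. They lie in the span of the $\psi_j$. Thus $d = \ell$, every $U_j$ has dimension three, and $y \mapsto D_y$ maps $K$ onto $Z$. Writing $D_y = \sum \epsilon_j(y) P_j$, we get
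$$ \Omega_1 = \sum_{j=1}^{\ell} \epsilon_j \wedge \psi_j, $$
where $\epsilon_1, \dots, \epsilon_{\ell} \in K^*$ are linearly independent.

\smallskip
{\em Step 4: the term $\Omega_0$.} Let $u_i \in U_i$ and $u_j \in U_j$, with $i \neq j$. Choose $y \in K$ with $D_y = P_j$, and apply Lemma~\ref{tangent} to $y$ and $u = u_i + u_j$. The first equation in (\ref{orders}) says that $y' = u_j + \kappa$ for some $\kappa \in K$. The second says that $y' * u$ lies in $x * V$. By Lemma~\ref{tangent} applied to $\kappa$, so does $\kappa * u$. Subtracting,
$$ u_j * u_i \in x * V. $$
Every element of $x * V$ has the form $\varphi(w,\cdot,\cdot)$, so it vanishes on $U_p \times U_q$ for $p \neq q$. We conclude that
$$ \Omega_0(U_i,U_j,U_p,U_q) = 0 \qquad \text{whenever } i \neq j \text{ and } p \neq q. $$
Four indices can be grouped into two pairs of distinct indices unless three of them coincide. Hence $\Omega_0 = \sum \lambda_j \wedge \psi_j$ for some $\lambda_j \in U^*$, and
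$$ \Omega = \sum_{j=1}^{\ell} (\epsilon_j + \lambda_j) \wedge \psi_j. $$
Each $\psi_j$ is the product of a basis of $U_j^*$. These bases, together with the covectors $\epsilon_j + \lambda_j$, are linearly independent. $\fin$

\subsection{Diagonalizing the lattice.}

We now prove part (b). Put $H = H^2(X;\zz)/\mathrm{torsion}$. The sublattice $I$ is primitive and isotropic, of rank $b_2^+(X)$. So $L = I^{\perp}/I$ is negative definite and unimodular, of rank $n = -\sigma(X)$.

Let $Y \subset X$ be a connected hypersurface dual to $x$. Let $W$ be the cobordism from $Y$ to $Y$ obtained by cutting $X$ along it, and let $W_N$ be the composite of $N$ copies of $W$. The cover $X_{MN}$ contains $M$ disjoint copies of the interior of $W_N$. Since $r(x) = b_2^+(X)$, Lemma~\ref{covers} gives
$$ M \cdot b_2^+(W_N) \leq b_2^+(X_{MN}) \leq \tau $$
for all $M$. Thus $b_2^+(W_N) = 0$. By Novikov additivity $\sigma(W_N) = N\sigma(X)$, so $b_2^-(W_N) = Nn$.

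The image of $H_2(Y;\qq)$ in $H_2(X;\qq) \cong H \otimes \qq$ is isotropic. It contains $I \otimes \qq$, because the class dual to $x \cup u$ is represented by a surface in $Y$. Since $I \otimes \qq$ is a maximal isotropic subspace, the two are equal. Consequently every class in $I^{\perp}$ restricts to a torsion class on $Y$.

Let $\xi$ be a characteristic vector of $L$. We lift it to a characteristic vector of $H$ lying in $I^{\perp}$. Choose vectors of $H$ dual to a basis of $I$. Together with $I$ they span a unimodular sublattice $H_0$, and $H = H_0 \oplus H_0^{\perp}$ with $H_0^{\perp} \cong L$. The homomorphism $v \mapsto v^2 \bmod 2$ on $H_0$ vanishes on $I$. Since $H_0/I$ is dual to $I$, this homomorphism is given by pairing with some $m \in I$. Then $c = m + \xi$ is characteristic, lies in $I^{\perp}$, and has $c^2 = \xi^2$.

Choose a $spin^c$ structure on $X$ whose first Chern class is $c$ modulo torsion. Its restriction $\mathfrak{t}$ to $Y$ is torsion, and its pullback to $W_N$ has $c_1^2 = N\xi^2$. Remove from $W_N$ a neighborhood of an arc joining the two boundary components. This changes neither $b_2^{\pm}$ nor $c_1^2$, and the boundary becomes $(-Y \# Y, \mathfrak{t} \# \mathfrak{t})$, independently of $N$.

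By Proposition~\ref{bg}, the numbers $N(\xi^2 + n)$ are bounded above. Hence $\xi^2 + n \leq 0$ for every characteristic $\xi$, and Proposition~\ref{elkies} shows that $L$ is diagonalizable. $\fin$

\section{Examples}

\subsection{The extremal case.}
The connected sum of $\ell$ four-tori with any number of copies of $S^1 \times S^3$ and $\overline{\cc\mathbb{P}}^2$ has $b_2^+ = 3\ell$. So all the complex forms and all the lattices allowed by Theorem~\ref{rigid} occur.

In Proposition~\ref{split} one cannot replace $\cc$ by $\rr$. The real part of the determinant on $\cc^4 = \rr^8$ has $\ell = 2$ and $r = 6$, but its two summands are exchanged by complex conjugation.

\subsection{Products.}
For a product of surfaces of genera $g$ and $h$, the form $\Omega_X$ is the exterior product of the two symplectic forms, and $\ell = \min(g,h)$.

For $X = S^1 \times Y$, the form $\Omega_X$ is divisible by a covector, so $\ell(X) \leq 1$. On the other hand $r(X) = b_1(Y) = b_2^+(X)$, as one sees by taking $x$ to be the class of the circle. Here (\ref{general}) is an equality, and it is much stronger than the bound in terms of $\ell$.

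\section{Applications}

\subsection{The 11/8 conjecture.}
The following is immediate from Theorem~\ref{spin}.

\begin{corollary}
The 11/8 conjecture holds for every closed, connected, smooth spin four-manifold with $\ell(X) \geq |\sigma(X)|/48$. If it holds in general, then
$$ b_2(X) \ \geq \ \frac{11}{8} |\sigma(X)| + 6\ell(X) $$
for every such manifold, with no restriction on $\ell(X)$. Equality holds for connected sums of K3 surfaces and four-tori.
\end{corollary}

\subsection{Nonsmoothable manifolds.}
For a unimodular lattice $L$, let $M_L$ be a closed, simply connected topological four-manifold with intersection form $L$, as provided by Freedman \cite{Fr}.

\begin{corollary}
Let $M$ be a closed, connected, oriented topological four-manifold with $\sigma(M) = 0$ and $\ell(M) \geq 1$. Put $e = b_2^+(M) - 3\ell(M)$, and let $L$ be a negative definite unimodular lattice of rank $n$. Then $M \# M_L$ has no smooth structure in either of the following cases:

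(i) $M$ is spin, $L$ is even, and $n > 8e$;

(ii) $e = 0$ and $L$ is not diagonalizable.
\end{corollary}

\noindent {\bf Proof.} The manifold $X = M \# M_L$ has the same $\ell$ and $b_2^+$ as $M$, and has signature $-n$. In case (i) it is spin, and a smooth structure would give $e \geq n/8$ by Theorem~\ref{spin}. In case (ii) the sublattice $I$ of Theorem~\ref{rigid} lies in the summand coming from $M$ and has half of its rank. So $I^{\perp}/I \cong L$, and Theorem~\ref{rigid}(b) applies. $\fin$

\medskip
When $M$ is an actual connected sum of tori, these conclusions already follow by passing to finite covers of the tori. The corollary requires no knowledge of $\pi_1(M)$ and no splitting of its cup product.

\end{document}
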